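\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\title{An elementary proof of the regularizing property\\ of the $2D$-eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of a theorem of De Lellis and Ignat: a planar divergence-free
unit vector field in $W^{1/p,p}_{loc}$, $1\le p\le 3$, is locally Lipschitz away from a locally
finite set of vortices. No traces are needed: a two-point inequality shows directly that every
discontinuity is a vortex.
\end{abstract}

\section{Introduction}

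Let $\Om\subset\R^2$ be open and write $z^\perp=(-z_2,z_1)$. Locally, the rotated gradients
$u=\nabla^\perp\psi$ of the Lipschitz solutions of $|\nabla\psi|=1$ are exactly the measurable
fields with
\begin{equation}\label{eik}
|u|=1\ \text{ a.e. in }\Om,\qquad \nabla\cdot u=0\ \text{ in }\mathcal D'(\Om).
\end{equation}
Such fields can jump across lines. The following result, due to Ignat \cite{I12} for $p\le2$ and to
De Lellis and Ignat \cite{DI} for $p\le3$, says that a little fractional differentiability leaves
only point singularities.

\begin{thm}\label{main}
Let $p\in[1,3]$ and let $u\in W^{1/p,p}_{loc}(\Om,\R^2)$ satisfy \eqref{eik}. Then there is a
locally finite set $S\subset\Om$ such that, after modification on a null set, $u$ is locally
Lipschitz in $\Om\setminus S$. Moreover, for each $P\in S$ there is $\alpha\in\{\pm1\}$ such that
\begin{equation}\label{vortex}
u(x)=\alpha\,\frac{(x-P)^\perp}{|x-P|}\qquad\text{for all $x\ne P$ with $[P,x]\subset\Om$}.
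\end{equation}
In particular \eqref{vortex} holds in every convex neighborhood of $P$ in $\Om$.
\end{thm}

The aim of this note is to prove Theorem \ref{main} using only mollification and Lebesgue's
differentiation theorem. As a by-product we recover the companion result of \cite{DI} on Burgers'
equation, with $L^2_{loc}$ in place of the $L^4$ assumption made there.

\begin{thm}\label{burgers}
Let $I,J\subset\R$ be open intervals and let $v\in L^2_{loc}(I\times J)$ solve $v_t+(v^2/2)_s=0$
in the sense of distributions. If
\begin{equation}\label{hypB}
\int_I\int_{J\times J}\frac{|v(t,s)-v(t,\sigma)|^3}{|s-\sigma|^2}\,ds\,d\sigma\,dt<\infty,
\end{equation}
then $v$ is locally Lipschitz.
\end{thm}

\begin{rem}
\begin{enumerate}
\item[i)] As in \cite{DI}, the Sobolev assumption in Theorem \ref{main} serves only to make cubic
increments small, see \eqref{small} below. That condition fails for a jump across a line.
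\item[ii)] Ignat \cite{I12} conjectured that the restriction on $p$ can be removed. We prove nothing
for $p>3$.
\end{enumerate}
\end{rem}

The proof in \cite{DI} has two halves. The first derives a kinetic equation from the theory of
entropies \cite{DKMO} and the commutator estimate of Constantin, E and Titi \cite{CET}. The second
is quoted: it is the rigidity theorem of Jabin, Otto and Perthame \cite{JOP}. To prove that theorem
one constructs a trace of $u$ on every segment, shows that the trace propagates along
characteristics, and then analyzes how characteristics can meet. Later regularity results such as
\cite{LLP} quote it as well. It was extended to other norms in \cite{BP}, and Goldman, Merlet,
Pegon and Serfaty \cite{GMPS} gave another approach, based on regularity theory and
Ginzburg--Landau techniques. Short arguments were known for pointwise differentiable $\psi$, see
Caffarelli--Crandall \cite{CC} and Ignat \cite{I24}, but differentiability is not known in advance
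here.

We keep the two halves and prove both. The main simplification is in the second, where we reverse
the order of the argument: we obtain continuity off the vortices first, and only then look at
characteristics, which by that time are classical.

\section{Kinetic formulation and ordering}

A smooth solution of \eqref{eik} is constant along its characteristics, the lines
$x+\R u(x)^\perp$. Fix $\xi\in\Ss^1$. The characteristics on which $u\cdot\xi=0$ are parallel to
$\xi$, so the set $\{u\cdot\xi>0\}$ is locally invariant under translations in the direction $\xi$.
This is expressed by the kinetic equation (see \cite{JP,JOP})
\begin{equation}\label{kin}
\xi\cdot\nabla\one_{\{u\cdot\xi>0\}}=0\quad\text{in }\mathcal D'(\Om),\qquad
\text{for every }\xi\in\Ss^1 .
\end{equation}
Theorem \ref{main} splits into two statements, first proved in \cite{DI} and \cite{JOP}
respectively.

\begin{pro}[Kinetic formulation]\label{pkin}
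Under the assumptions of Theorem \ref{main}, $u$ satisfies \eqref{kin}.
\end{pro}

\begin{pro}[Rigidity]\label{prig}
Every measurable $u:\Om\to\Ss^1$ satisfying \eqref{kin} has the structure described in
Theorem \ref{main}.
\end{pro}

For Proposition \ref{pkin} we use the commutator estimate exactly as in \cite{DI}. However, the
extension of a general entropy to the plane and the decomposition of its differential are replaced
by one explicit identity, \eqref{id}. The map $z\mapsto H(z_1)e_1-G(z_1)z$ appearing there is, on
$\Ss^1$, an entropy in the sense of \cite{DKMO}, and the idea of letting smooth entropies converge
to a step function also comes from \cite{DKMO}.

For Proposition \ref{prig} we start from the ordering property of \cite{JOP}: at two Lebesgue points
$x,y$, the components of $u(x)$ and $u(y)$ along $y-x$ cannot have opposite signs. (Conditions of
this type also define the pseudoaffine maps of \cite{BHS}.) This is a closed condition, so it holds
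on the closure of the graph of $u$. If this closure has two points above some $P$, then $u$ is
subject to two sign constraints, which conflict on a double sector with vertex $P$ unless $u$ is a
vortex there. This observation, Step 2 in Section \ref{s4}, is to our knowledge new, and it makes
traces unnecessary. The final Lipschitz bound is the usual one for characteristics that do not
cross, as in \cite{JOP}.

\section{Proof of Proposition \ref{pkin}}\label{s3}

The statement is local and invariant under rotations. So we may assume that $\Om$ is a ball, that
$u\in W^{1/p,p}(\Om)$ and that $\xi=e_1$. Fix $\zeta\in C_c^\infty(\Om)$ with support $K$. Below,
$\eps$ is small and $C$ is independent of $\eps$.

\step{Step 1. Cubic increments.} Put $D_hu(x)=u(x+h)-u(x)$ and
\[
\delta_\eps(x)=\Big(\frac1{\eps^2}\int_{|h|<\eps}|D_hu(x)|^3\,dh\Big)^{1/3}.
\]
We claim that
\begin{equation}\label{small}
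\frac1\eps\int_K\delta_\eps^3\,dx\to0\qquad\text{as }\eps\to0 .
\end{equation}
If $1<p\le3$, then $|D_hu|\le2$ bounds this quantity by
$2^{3-p}\int_K\int_{|h|<\eps}|D_hu|^p|h|^{-3}\,dh\,dx$, a vanishing tail of the integral that
defines the $W^{1/p,p}$ seminorm. If $p=1$, we use
$|D_hu(x)|\le|h|\int_0^1|\nabla u(x+th)|\,dt$ to get, for every $M>0$,
\[
\frac1{|h|}\int_K|D_hu|^3\le M\int_K|D_hu|^2+4\int_\Om(|\nabla u|-M)_+ .
\]
Letting $h\to0$ and then $M\to\infty$, we see that the left side tends to $0$, and \eqref{small}
follows.

\step{Step 2. The commutator.} Let $\rho_\eps\ge0$ be a standard mollifier supported in
$\{|h|<\eps\}$, and set $w=u\star\rho_\eps$ and $m=1-|w|^2$. Then $\nabla\cdot w=0$ and $|w|\le1$.
Since $|u|=1$, $\int\rho_\eps=1$ and $\int\nabla\rho_\eps=0$, we have a.e. in $K$
\[
m=\int|D_{-h}u|^2\rho_\eps(h)\,dh-|w-u|^2,\qquad
\partial_jw=\int D_{-h}u\;\partial_j\rho_\eps(h)\,dh .
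\]
By H\"older's inequality, $0\le m\le C\delta_\eps^2$ and $|\nabla w|\le C\delta_\eps/\eps$. Hence
\eqref{small} gives
\begin{equation}\label{comm}
\int_K m\,(1+|\nabla w|)\,dx\to0\qquad\text{as }\eps\to0 .
\end{equation}

\step{Step 3. An identity.} Let $H\in C^\infty(\R)$ and $G(\tau)=\int_0^\tau\sigma H'(\sigma)\,d\sigma$.
Using $1-w_1^2=m+w_2^2$ and $\partial_1w_1=-\partial_2w_2$, we compute
\begin{align}
\partial_1[H(w_1)]-\nabla\cdot[G(w_1)w]
&=H'(w_1)\big[(1-w_1^2)\,\partial_1w_1-w_1w_2\,\partial_2w_1\big]\nonumber\\
&=H'(w_1)\big[m\,\partial_1w_1-w_2(w_2\,\partial_2w_2+w_1\,\partial_2w_1)\big]\nonumber\\
&=H'(w_1)\big[m\,\partial_1w_1+\tfrac12w_2\,\partial_2m\big].\label{id}
\end{align}
Multiply by $\zeta$, integrate, and move the derivative off $m$ in the last term. The right side is
then at most $C\int_Km(1+|\nabla w|)$ in absolute value. By \eqref{comm}, and since $w\to u$
boundedly a.e., we obtain
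\begin{equation}\label{ent}
\int H(u_1)\,\partial_1\zeta\,dx=\int G(u_1)\,u\cdot\nabla\zeta\,dx .
\end{equation}

\step{Step 4. Conclusion.} Choose $H=H_k$ smooth and nondecreasing, equal to $0$ on $(-\infty,0]$
and to $1$ on $[1/k,\infty)$. Then $|G|\le1/k$, and $H_k\to\one_{(0,\infty)}$ at every point.
Letting $k\to\infty$ in \eqref{ent} gives $\int\one_{\{u_1>0\}}\partial_1\zeta\,dx=0$. \qed

\section{Proofs of Proposition \ref{prig}, Theorem \ref{main} and Theorem \ref{burgers}}\label{s4}

\begin{proof}[Proof of Proposition \ref{prig}]
Let $L$ be the set of Lebesgue points of $u$; at these points $u$ denotes the Lebesgue value, a unit
vector. Let $\Gamma$ be the closure of $\{(x,u(x)):x\in L\}$ in $\Om\times\Ss^1$, and set
\[
U(x)=\{a\in\Ss^1:(x,a)\in\Gamma\},\qquad S=\{x\in\Om:U(x)\text{ has more than one element}\}.
\]
Since $L$ is dense and $\Ss^1$ is compact, $U(x)\neq\emptyset$ for every $x\in\Om$. In Steps 1 and 2,
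$\omega$ is any convex open subset of $\Om$.

\step{Step 1. Ordering.} We claim that
\begin{equation}\label{ord}
\big(a\cdot(y-x)\big)\,\big(b\cdot(y-x)\big)\ge0\qquad
\text{for all }x,y\in\omega,\ a\in U(x),\ b\in U(y).
\end{equation}
By continuity it suffices to treat $x,y\in L$, $a=u(x)$, $b=u(y)$. If \eqref{ord} fails, then
$u(x)\cdot\xi>0>u(y)\cdot\xi$ for a unit vector $\xi$ parallel to $y-x$. So the mollifications of
$\one_{\{u\cdot\xi>0\}}$ tend to $1$ at $x$ and to $0$ at $y$. But by \eqref{kin} they are constant
on $[x,y]$, a contradiction.

\step{Step 2. Every point of $S$ is a vortex.} Let $P\in S\cap\omega$, say $P=0$, and take $a\ne b$
in $U(0)$. The set
\[
A=\{y\in\omega:(a\cdot y)(b\cdot y)<0\}
\]
is open. It contains $t(a-b)$ for all small $t\ne0$, because
$a\cdot(a-b)=-b\cdot(a-b)=1-a\cdot b>0$.

Let $y\in A$ and $c\in U(y)$. Applying \eqref{ord} with $x=0$, once for $a$ and once for $b$, we
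find $c\cdot y=0$. Thus $c=\sigma y^\perp/|y|$ with $\sigma=\pm1$. Let similarly $z\in A$ and
$\sigma'z^\perp/|z|\in U(z)$. Since
\[
y^\perp\cdot(z-y)=z^\perp\cdot(z-y)=y^\perp\cdot z,
\]
\eqref{ord} yields $\sigma=\sigma'$ whenever $y,z$ are linearly independent. If they are dependent,
we compare both with a third point of the open set $A$. So there is a single sign $\alpha$ such that
\begin{equation}\label{sector}
U(y)=\{\alpha y^\perp/|y|\}\qquad\text{for all }y\in A .
\end{equation}

Now take $y=t(a-b)$ in \eqref{sector} and let $t\to0$ from either side. As $\Gamma$ is closed,
$U(0)$ contains two \emph{opposite} vectors. We may therefore repeat the argument with $b=-a$, and
then $A$ is $\omega$ minus a line. Hence $u(y)=\alpha y^\perp/|y|$ a.e. in $\omega$. This field is
continuous away from $0$, so \eqref{sector} holds for all $y\in\omega\setminus\{0\}$.

In particular every ball in $\Om$ contains at most one point of $S$, and $S$ is locally finite. For
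$x\in\Om\setminus S$ we redefine $u(x)$ as the only element of $U(x)$. This changes nothing on
$L\setminus S$. It makes $u$ continuous in $\Om\setminus S$, because $\Gamma$ is closed and $\Ss^1$
is compact. Finally, every segment $[P,x]\subset\Om$ lies in some $\omega$, and $\alpha$ is
determined by $u$ near $P$. This proves \eqref{vortex}.

\step{Step 3. The Lipschitz bound.} Let $x_0\in\Om\setminus S$. Choose
$B=B_{2r}(x_0)\subset\Om\setminus S$ so small that $u(x)\cdot u(y)>0$ for all $x,y\in B$. If
$x\in B$ and $z=x+tu(x)^\perp\in B$, $t\neq0$, then \eqref{ord} for the points $x$ and
$z+\tau u(x)$ reads
\[
\tau\;u\big(z+\tau u(x)\big)\cdot\big(z-x+\tau u(x)\big)\ge0 .
\]
Dividing by $|\tau|$ and letting $\tau\to0$ from either side gives $u(z)\cdot u(x)^\perp=0$, so
$u(z)=u(x)$. Thus $u$ is constant on each chord $B\cap(x+\R u(x)^\perp)$.

Let $x,y\in B_r(x_0)$ with $u(x)\ne u(y)$. The angle between $u(x)$ and $u(y)$ is acute, so the
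lines $x+\R u(x)^\perp$ and $y+\R u(y)^\perp$ meet at a point $z=x+tu(x)^\perp$. This point is not
in $B$, for otherwise $u(x)=u(z)=u(y)$. Hence $|t|\ge r$. From $u(y)\cdot(z-y)=0$ we get
$t\,u(y)\cdot u(x)^\perp=u(y)\cdot(y-x)$. Using again that the angle is acute,
\[
|u(x)-u(y)|\le\sqrt2\,|u(y)\cdot u(x)^\perp|\le\frac{\sqrt2}{r}\,|x-y| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{pkin} and \ref{prig}.
\end{proof}

The proof of Theorem \ref{burgers} in \cite{DI} goes through the theory of entropy solutions; a
kinetic route is also suggested there. We reduce the statement to Proposition \ref{prig}.

\begin{proof}[Proof of Theorem \ref{burgers}]
Mollify in $s$ only, and set $w=v\star\rho_\eps$ and $m=v^2\star\rho_\eps-w^2$. Then
$w_t=-\frac12v^2\star\rho_\eps'$, so $w\in W^{1,1}_{loc}$ and $w_t+ww_s=-\frac12m_s$. Put
\[
\delta_\eps(t,s)^3=\frac1\eps\int_{|h|<\eps}|v(t,s+h)-v(t,s)|^3\,dh .
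\]
Then \eqref{hypB} gives \eqref{small} on each compact $K\subset I\times J$. As in Step 2 of
Section~\ref{s3}, $0\le m\le C\delta_\eps^2$ and $|w_s|\le C\delta_\eps/\eps$, so
$\int_Km(1+|w_s|)\to0$.

Fix $c\in\R$ and a sign $\pm$. With $H_k$ as in Section \ref{s3}, let $H(\tau)=H_k(\pm(\tau-c))$ and
$G(\tau)=\int_c^\tau(\sigma-c)H'(\sigma)\,d\sigma$, so that $|G|\le1/k$. By the chain rule,
\[
(\partial_t+c\,\partial_s)[H(w)]+\partial_s[G(w)]=-\tfrac12H'(w)\,m_s .
\]
We test this identity, move the derivative off $m$, and let $\eps\to0$ and then $k\to\infty$. The
result is $(\partial_t+c\,\partial_s)\one_{\{\pm(v-c)>0\}}=0$. This is the equation in \eqref{kin}
for
\[
u=\frac{(v,-1)}{\sqrt{1+v^2}},\qquad \xi=\pm\frac{(1,c)}{\sqrt{1+c^2}},
\]
in the variables $x=(t,s)$. For $\xi=(0,\pm1)$ the equation is trivial. So Proposition \ref{prig}
applies to $u$. There are no vortices, since $u_2<0$ a.e., and hence $u$ is locally Lipschitz. If
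$u_2(P)=0$ at some point, then $1+v^2=u_2^{-2}\ge C^{-1}|x-P|^{-2}$ a.e. near $P$, contradicting
$v\in L^2_{loc}$. Therefore $u_2<0$ everywhere, and $v=-u_1/u_2$ is locally Lipschitz.
\end{proof}

\end{document}
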